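\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}

\title{Shapes of supercritical Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivrii, Lin, Rohde and Sygal proved that the conformally balanced truncations of the infinite trivalent tree converge to an infinite tree inside a Jordan curve, and that their Shabat polynomials converge. We prove this for almost every infinite Galton--Watson tree with finite mean, with no other assumption on the offspring law. The limit curve is conformally removable, and we identify its welding. If the mean is infinite, the conclusion almost surely fails.
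\end{abstract}

\section{Introduction}

Every finite plane tree can be drawn as $p^{-1}([-1,1])$, where $p$ is a polynomial with no critical values other than $\pm1$. This drawing is unique up to affine maps. It is called the {\em true form}, or conformally balanced form, of the tree, and $p$ is its {\em Shabat polynomial}.

Let $T$ be an infinite, locally finite, rooted plane tree. Let $T_n$ consist of its first $n$ generations, and let $\T_n$ be the true form of $T_n$. Ivrii, Lin, Rohde and Sygal \cite{ILRS} raised the question of whether infinite trees have natural shapes, and answered it for the trivalent tree: $\T_n$ converges to an infinite tree together with the boundary of the developed deltoid of \cite{LLMM}, and the Shabat polynomials converge to a modular function on that domain. Their appendices treat unbalanced truncations of the same tree and a tree which produces the cauliflower. Another variant appears in \cite{FTZ}. The proofs in \cite{ILRS} use bounded valence and exact self-similarity.

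In this paper, $T$ is a Galton--Watson tree: the numbers of children of the vertices are independent copies of a random variable $\xi$ with mean $m>1$. Leaves and unbounded degrees are allowed. One may also prescribe the number of children of the root. The tree $T$ lies in a Riemann surface $X$ carrying a holomorphic function $\beta$, and the true forms have normalized parametrizations $F_n:T_n\to\T_n$. These objects are described in Section \ref{sec:surface}.

\begin{theorem}\label{main}
Suppose that $1<m<\infty$. Almost surely on the event that $T$ is infinite, there is a conformal map $F$ of $X$ onto a Jordan domain $\Omega$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\sup_{T_n}|F_n-F|\to0$. The map $F|_T$ extends continuously to the ends of $T$, maps them onto $\partial\Omega$, and identifies two ends exactly when they are the two ends of a face. In particular, $\T_n\to F(T)\cup\partial\Omega$ in the Hausdorff topology.
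\item The Shabat polynomials of $\T_n$ converge to $\beta\circ F^{-1}$, locally uniformly in $\Omega$.
\item The curve $\partial\Omega$ is conformally removable. The ends descending from a vertex $v$ form an arc whose harmonic measure from infinity is the limiting proportion of vertices of $T_n$ that descend from $v$.
\end{enumerate}
\end{theorem}

By (iii), these proportions determine $F$ up to an affine map. The hypothesis on the mean is optimal:

\begin{theorem}\label{converse}
If $m=\infty$, then almost surely on the event that $T$ is infinite, no conformal map of $X$ onto a Jordan domain satisfies {\rm(i)}.
\end{theorem}

\begin{remark}
We do not assume that $\EE\,\xi\log^+\xi<\infty$. When this fails, the measure on the ends in (iii) has Hausdorff dimension zero \cite{Aid}. We obtain no rate of convergence, and we do not describe the degenerate limits that arise when $m=\infty$.
\end{remark}

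\subsection{The surface of a tree}\label{sec:surface}

The contour walk, which goes around $T$ from left to right along the sides of the edges, splits into bi-infinite walks called {\em faces}. A face converges to an end of $T$ in each direction. Ends of this kind are {\em cusp ends}. Attach a closed upper half-plane to each face, with the corners at the integers and with even integers corresponding to even generations. Gluing the two sides of each edge isometrically gives the Riemann surface $X\supset T$. The functions $\cos\pi\zeta$ on the half-planes define $\beta$.

For $T_n$, which has $N$ edges, the same construction uses one half-cylinder $\overline{\mathbb H}/2N\mathbb Z$ and gives a surface $X_n$ isomorphic to $\CC$. Place $\zeta=0$ at the first corner of the root. There is a unique conformal isomorphism $F_n:X_n\to\CC$ of the form
$$F_n(\zeta)=\varphi_n(e^{-\pi i\zeta/N}),\qquad \varphi_n(z)=z+O(1/z).$$
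Then $\T_n=F_n(T_n)$, its Shabat polynomial is $p_n=\beta\circ F_n^{-1}$, and $\varphi_n$ maps the exterior disk $\D_e$ onto the complement of $\T_n$. Each compact subset of $X$ is also a subset of $X_n$ for large $n$.

\begin{example}
Let $\xi\equiv d$ and give the root $d+1$ children. Then $X$ is the disk, and $T$ is dual to its tessellation by regular ideal $(d+1)$-gons. By (iii), the vertices of the first $k$ generations of polygons are equally spaced in harmonic measure from infinity. Thus $\partial\Omega$ is the curve that mates $\bar z^d$ with the reflection group of the polygon. For $d=2$, it bounds the developed deltoid \cite{LLMM}, and we recover the main theorem of \cite{ILRS}.
\end{example}

\subsection{Strategy of proof}

{\em Step 1.} We define combinatorial configurations, called loops, which produce short closed curves around parts of $\T_n$. Two kinds are modelled on the hyperbolic and parabolic annuli of \cite{ILRS}. A third kind surrounds the neck that leads to a vertex of very large degree. The curves pass from the tree to its exterior along measures of finite logarithmic energy, as in the welding technique of Lin and Rohde \cite{LR}; see also \cite{Huang}.

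\medskip

{\em Step 2.} We prove that Theorem \ref{main} holds for any tree in which every end is enclosed by arbitrarily deep loops. As in \cite{ILRS}, we analyze a subsequential limit and obtain uniqueness from the shadows of Jones and Smirnov \cite{JS}. Sparse sequences of good scales are used in related ways in \cite{HK,KMS}.

\medskip

{\em Step 3.} We show that in a Galton--Watson tree {\em every} end is so enclosed. The difficulty is that one large family can destroy loops on many earlier scales. Using the size-biased spine of Lyons, Pemantle and Peres \cite{LPP}, we prove that a weighted probability $q$ of finding an unenclosed end satisfies $q\le q/2$.

\section{Preliminaries}

Here we collect estimates on branching processes and a removability criterion. Until the appendix, $1<m<\infty$. Positive constants $C,c$ may depend on the law of $\xi$ and may change from line to line.

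\subsection{Blocks and levels}

We write $g(v)$ for the generation of $v$ and $T(v)$ for the tree formed by $v$ and its descendants. A {\em block} $b$ is a nonempty set of consecutive siblings. It has size $|b|$, generation $g(b)$ and forest $T(b)=\bigcup_{v\in b}T(v)$. Put $T_n(b)=T(b)\cap T_n$, and let $Z_k(b)$ count the vertices of $T(b)$ of generation $k$. The block is {\em live} if $T(b)$ is infinite. A {\em family} is the block of all children of a vertex.

The {\em successors} of a block of size at least two are its two halves, whose sizes differ by at most one. The successor of a single vertex is the family of its children, if it has any. Taking successors repeatedly produces the {\em block tree} of $b$.

We realize $T$ by attaching independent copies of $\xi$ to all finite words in the positive integers. Then $T(b)$ is defined for each of the countably many possible blocks, and consists of $|b|$ independent Galton--Watson trees. Let $\varsigma>0$ be the survival probability of one tree.

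Fix a large integer $c_0$ and put $m_i=\EE[\xi;\xi\le c_i]$ and $c_{i+1}=m_ic_i$. We require $(m_0-1)c_0\ge2$, so that $1<m_0\le m_i\uparrow m$. Summing geometric series inside the expectations shows that, for $c_0$ large enough,
\begin{equation}\label{eq:series}
\varepsilon_0:=\sum_i c_i\,\PP(\xi>c_i)\le\frac{\varsigma^2}{2},\qquad
\sum_i\gamma_i<\infty,\quad\text{where }\gamma_i=\frac{\EE[\xi^2;\xi\le c_i]}{c_i}.
\end{equation}
Let $r(d)=\min\{i\ge0:d\le c_i\}$. The first bound implies
\begin{equation}\label{eq:series2}
\sum_{k\ge0}c_k\,\PP\bigl(r(\xi)\ge k-t\bigr)\le Cm^t,\qquad t\ge0.
\end{equation}

The {\em mass} and the {\em level} of a block are
$$\mu(b)=\lim_{k\to\infty}Z_k(b)/c_k,\qquad \ell(b)=g(b)-r(|b|).$$
A typical block has mass of order $m^{-\ell(b)}$. Let $h(b)$ be the least level in the block tree of $b$. It is attained at $b$ or at a family. Set
$$R(b)=\ell(b)-h(b),\qquad V(b)=m^{h(b)}\mu(b),\qquad Y(b)=m^{\ell(b)}\mu(b)=m^{R(b)}V(b).$$
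Shifting all generations by $k$ adds $k$ to the levels and divides the masses by $m^k$. It does not change $R$, $V$ or $Y$.

Fix $\alpha\in(0,1)$ with $m^\alpha<m_0^{1/2}$. Part (a) below is the Seneta--Heyde theorem, and the proof uses the classical truncation method; see \cite{AH}.

\begin{lemma}\label{growth}
The following hold uniformly in the block $b$ and in $j,t\ge0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item Almost surely, $\mu(b)$ exists and is finite, and it is positive if $b$ is live.
\item $\PP(R>j)\le\varepsilon_0m_0^{-j}$, and $\EE[(1+V)^p;R=j]\le C_p\,m_0^{-j/2}$ for every $p$. In particular, $\EE\,Y^\alpha\le C$.
\item $\PP(Y\ge c)\ge c$.
\item The number $B_t$ of blocks of level at most $h(b)+t$ in the block tree of $b$ satisfies $\EE[B_t^2;R=j]\le C^{t+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shift generations so that $\ell(b)=j$, and let $g=g(b)$. For $k>g$, delete every family of generation $k$ with more than $c_k$ members, together with its descendants. Let $Z_k'$ count the remaining vertices. Then $M_k=Z_k'/c_{k+1}$ is a martingale with $M_g\le m_0^{-j}$. We have $R>j$ exactly when something is deleted. This has probability at most
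$$\sum_k\EE Z_k'\cdot\PP(\xi>c_{k+1})\le\varepsilon_0m_0^{-j}.$$
Letting $j\to\infty$ shows that $\mu(b)$ exists and is finite.

Given the past, $M_{k+1}$ is a sum of $Z'_k$ independent variables in $[0,1]$, with mean $1/c_{k+1}$ and second moment at most $\gamma_{k+1}/c_{k+1}$. Hence
$$\EE e^{\lambda M_{k+1}}\le\EE e^{\lambda(1+\gamma_{k+1})M_k},\qquad 0\le\lambda\le1.$$
Taking $\lambda=\prod(1+\gamma_i)^{-1}$ gives $\EE e^{\lambda M_k}\le e$ for all $k$. On $\{R=j\}$ we have $V=mM_\infty$, so (b) follows from the Cauchy--Schwarz inequality.

For $j=0$ we have $M_g\ge c$ and $Y\ge M_\infty$, so the Paley--Zygmund inequality gives (c). For a single vertex, $\PP(\mu=0)$ is a fixed point of the generating function of $\xi$. It is less than $1$, so it equals $1-\varsigma$. This completes (a).

For (d), repeated halving of a block of nonnegative level produces at most $C^{t+1}$ blocks of level at most $t$. It therefore suffices to count the undeleted families of level at most $t$. Given the past, their number in generation $k$ is binomial, with mean at most $Z'_{k-1}\PP(r(\xi)\ge k-t)$. By \eqref{eq:series2}, the sum of these conditional means has $L^2$ norm at most $Cm^t$. The conditional variances are no larger than the conditional means, and (d) follows.
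\end{proof}

\subsection{A large deviation estimate}

The next lemma limits the number of levels that can be spoiled by large masses.

\begin{lemma}\label{spoil}
Let $(l_i,U_i)\in\mathbb Z\times[0,\infty)$ be independent pairs such that $\sum_i\EE[U_i^\alpha;l_i=l]\le A$ for every $l$. Given $\eta>0$, there are $K,c>0$, depending on $A$ and $\eta$, with the following property. For every finite interval $I\subset\mathbb Z$, with probability at least $1-e^{-c|I|}$, all but at most $\eta|I|$ of the $l\in I$ satisfy
$$\sum_{i:\,l_i\ge l}m^{-l_i}U_i\le Km^{-l}.$$
\end{lemma}

\begin{proof}
The number of exceptions is at most $\sum_iD_i$, where
$$D_i=\sum_{l\in I,\ l\le l_i}\min(1,m^{l-l_i}U_i/K)\le C_1\log(1+x_i),\qquad x_i=m^{-\dist(l_i,I)}U_i/K.$$
Since $(1+x)^\alpha\le1+x^\alpha$, independence gives
$$\EE\exp\Bigl(\frac{\alpha}{C_1}\sum_iD_i\Bigr)\le\prod_i(1+\EE x_i^\alpha)\le\exp(CAK^{-\alpha}|I|).$$
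Take $K$ large and apply Markov's inequality.
\end{proof}

\subsection{Shadows and removability}

A compact set is {\em conformally removable} if every homeomorphism of the sphere that is conformal off the set is a M\"obius transformation. We use the following criterion.

\begin{lemma}[{\cite[Lemma 2.3]{ILRS}}]\label{shadows}
Let $G$ be a homeomorphism of the sphere which fixes $\infty$ and is conformal off a compact set $\Lambda\subset\CC$. Suppose that each point of $\Lambda$ lies in infinitely many of the closed sets $s_1,s_2,\ldots\subset\Lambda$, and that $\sum_i(\diam^2s_i+\diam^2G(s_i))<\infty$. Then $G$ is affine.
\end{lemma}

Indeed, $\Lambda$ has area zero. For almost every line in a given direction, the sum of $\diam G(s_i)$ over the sets meeting the line is finite, so $G$ takes the part of $\Lambda$ on that line to a set of length zero. Hence $G\in W^{1,2}_{\rm loc}$, and Weyl's lemma applies.

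\section{Loops in true trees}\label{sec:loops}

In this section and the next, $T$ is a deterministic infinite, locally finite, rooted plane tree {\em with masses}. This means that for some $A_n\to\infty$ the limits $\mu(v)=\lim\#T_n(v)/A_n$ exist, are finite, and are positive for live $v$. Here $\#$ counts vertices. By Lemma \ref{growth}, an infinite Galton--Watson tree almost surely has masses, with $A_n=c_0+\dots+c_n\asymp c_n$.

\subsection{Charts and nodes}

The surfaces $X$ and $X_n$ are unions of vertical half-strips, one over each side of each edge. Following \cite{ILRS}, the {\em star} of $v$ is the interior of the union of the half-strips with a corner at $v$. Each point lies in at most two stars.

Let $\kappa$ map $\D$ conformally onto $\CC\setminus(-\infty,-1]$, with $\kappa(0)=1$. On the star of $v$, one of $\pm\beta$ is a covering of this slit plane, branched only at $v$. So the star has a coordinate $w\in\D$ in which $\beta=\pm\kappa(w^{\deg v})$. Substituting $w=e^{2\pi i\zeta/\deg v}$ and applying $F_n$ gives the {\em star chart} $\chi:\mathbb H\to\CC$ of $v$. The edges at $v$ correspond to consecutive unit intervals of $\mathbb R$. The {\em exterior chart} is $\chi(\zeta)=\varphi_n(e^{-\pi i\zeta/N})$. Each chart is injective modulo its period $Q$, which is $\deg v$ or $2N$.

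The {\em size} of a point of a chart is $\delta(\zeta)=|\chi'(\zeta)|\im\zeta$. The {\em nodes} of a chart are the points $2^k(j+i)$ with integers $j,k\ge0$, $2^k\le Q$ and $2^kj<Q$, taken modulo $Q$. We use the same letter for a node and its image in $\CC$. By Koebe's theorem, the disks $B(z,c\,\delta(z))$ around the nodes of all charts have bounded overlap.

For an edge $e$, let $a_e$ be the point of the two adjoining half-strips where $\beta=i$. It lies in three charts. In each of them $p_n\circ\chi$ is one of finitely many fixed functions, so $a_e$ has height $\asymp1$ and its three sizes are comparable.

Fix a large absolute constant $C_0$. Two nodes are {\em neighbours} if they are within hyperbolic distance $C_0$ in one chart, or if each is within distance $C_0$ of the same $a_e$ in its own chart. By Koebe's distortion theorem, neighbours have comparable sizes $\delta$ and are joined in these charts by a curve of diameter $O(\delta)$. The {\em energy} of a random path $\Gamma$ of neighbouring nodes is $\sum_z\PP(z\in\Gamma)^2$.

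\begin{lemma}\label{short}
Let a random path start at $z_0$ and have energy at most $E$. With probability at least $2/3$, all of its nodes satisfy $|z-z_0|+\delta(z)\le C(E)\,\delta(z_0)$.
\end{lemma}

\begin{proof}
Put $\rho(z)=\delta(z_0)+|z-z_0|+\delta(z)$, and let $U$ be the set of nodes with $\rho\le e^A\rho(z_0)$. A step from $z$ increases $\log\rho$ by at most $C\delta(z)/\rho(z)$. So if $\Gamma$ leaves $U$, then $A\le C\sum_{\Gamma\cap U}\delta/\rho$. Comparing areas in each dyadic range of $\rho$ gives $\sum_U(\delta/\rho)^2\le C(1+A)$. By Cauchy--Schwarz, the probability of leaving $U$ is at most $C\sqrt{E(1+A)}/A$. Take $A$ large.
\end{proof}

\subsection{Links, bridges and gates}

A live block $b$ is {\em $M$-linked} if there is a probability measure $\nu$ on its ends such that, for all large $n$,
\begin{equation}\label{eq:link}
\sum_{y\in T(b)}\nu(y)^2\deg y+\iint\Bigl(\log\frac{|b|}{1+d_b(x,x')}+\log\frac{2\,\#T_n(b)}{1+d_n(x,x')}\Bigr)d\nu(x)\,d\nu(x')\le M.
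\end{equation}
Here $\nu(y)$ is the measure of the ends of $T(y)$. The number $d_b(x,x')$ is the difference between the positions in $b$ through which the rays $x,x'$ pass, and $d_n(x,x')$ is the distance along the contour of $T_n(b)$ between their vertices of generation $n$.

An {\em $M$-bridge} is an ordered pair $(b,b')$ of $M$-linked blocks with disjoint forests, such that the total mass from $b$ to $b'$ inclusive is at most $M\min(\mu(b),\mu(b'))$. We go from left to right, cyclically. The ends strictly between $b$ and $b'$ lie {\em under} the bridge.

A {\em fan} is a nonempty set of cyclically consecutive edges at a vertex. A single edge is a fan at both of its endpoints, and a block determines a fan at its parent. Two fans at one vertex are adjacent if one contains the other and is at most twice as large. An {\em $M$-gate} is a pair of blocks whose fans are joined by a chain of at most $M$ adjacent fans.

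An {\em $M$-loop} is one of the following configurations, in which all bridges and gates have constant $M$.
\begin{enumerate}[leftmargin=1.5cm,label={\rm(L\arabic*)}]
\item A bridge which is also a gate. It encloses the ends under the bridge.
\item Four blocks $b_1,b_2,b_3,b_4$ with disjoint forests, in this order, such that $(b_1,b_2)$ and $(b_3,b_4)$ are bridges, and $(b_1,b_4)$ and $(b_2,b_3)$ are gates. It encloses the ends under either bridge.
\item A collection of $s\ge1$ bridges $(b_i,b_i')$ and a segment of a face, of length between $1$ and $Ms$. The parents of $b_1,\dots,b_s$ must be distinct vertices of degree at most $M$ on the segment, and likewise for $b_1',\dots,b_s'$. It encloses the ends under all $s$ bridges.
\end{enumerate}

For an interval on the boundary of a chart or of a face, its {\em apex} is the point above its midpoint whose height equals its length. Its {\em top} is a node nearest to the apex. The {\em base point} $a\in X$ of a loop is the apex of the fan of its first block in cases (L1) and (L2), and the apex of the segment in case (L3). We write $\delta_n(a)$ for its size in the corresponding chart of $X_n$.

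\begin{lemma}\label{trap}
If an $M$-loop with base point $a$ encloses an end $x$, then there is a vertex $y$ on the ray to $x$ such that, for all large $n$,
$$F_n(T_n(y))\subset B\bigl(F_n(a),\,C(M)\,\delta_n(a)\bigr).$$
\end{lemma}

\begin{proof}
Let $w$ be a random point of a boundary interval of length $\lambda\in[1,Q]$. The {\em descent} to $w$ starts at the top of the interval and visits the nodes nearest to $w+2^ki$, for $\lambda\ge2^k\ge1$. Energy is the expected number of nodes common to two independent copies of a path. So the energy of a descent is at most
\begin{equation}\label{eq:descent}
C+C\,\EE\log^+\frac{\lambda}{1+|w-w'|},
\end{equation}
where $w'$ is an independent copy of $w$.

A linked block $b$ has an {\em inner top}, over its fan in the star chart of its parent. It has an {\em outer top}, over the contour interval of $T_n(b)$ in the exterior chart. We join them by a random path. Choose a ray according to $\nu$ and descend from the inner top to the edge that it uses. Follow the ray through the stars of its vertices, using $O(\deg y)$ nodes in the star of $y$. At the last edge of the ray in $T_n$, pass to the exterior chart and take the reversed descent to the outer top. By \eqref{eq:link} and \eqref{eq:descent}, the energy is at most $C(M)$. Thus Lemma \ref{short} applies in either direction.

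For large $n$, the outer tops of a bridge are joined by $C(M)$ steps, running above the bridge in the exterior chart. The inner tops of a gate are joined by $C(M)$ steps in the stars along its chain. In cases (L1) and (L2), going once around the loop therefore gives a closed curve in $B(F_n(a),C(M)\delta_n(a))$.

In case (L3), choose $i$ uniformly. Descend from the top of the segment to a corner of the parent of $b_i$, and also to a corner of the parent of $b_i'$. Since the parents are distinct, both descents have energy at most $C(M)$. So for some $i$ both satisfy the conclusion of Lemma \ref{short}. They end within $C(M)$ steps of the inner tops of $b_i$ and $b_i'$. We close the curve through this bridge.

Take $y$ on the ray to $x$ so deep that the loop encloses all ends of $T(y)$, and no vertex of $T(y)$ lies on or next to the fans or the segment that were used. The curve lies in the exterior of $\T_n$ and in stars of vertices outside $T(y)$, so it misses the connected set $F_n(T_n(y))$. The vertical ray from a corner of $y$ meets no star except that of $y$. The part of the curve that passes over $T(y)$ crosses this ray algebraically once. All other parts cross it algebraically zero times. Hence the curve winds around $F_n(T_n(y))$, which must lie in its convex hull.
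\end{proof}

\section{Subsequential limits}

The goal of this section is a deterministic criterion for convergence.

\begin{theorem}\label{criterion}
Let $T$ be a tree with masses. Suppose that, for some $M$, every end is enclosed by a sequence of $M$-loops whose base points leave every compact subset of $X$. Then the conclusions of Theorem \ref{main} hold for $T$.
\end{theorem}

The normalization gives $|\varphi_n(z)|\le2|z|$. Thus $|F_n|\le4$ on any compact subset of $X$ when $n$ is large. Pass to a subsequence along which $F_n\to F$ on $X$ and $\varphi_n\to\varphi$ on $\D_e$, locally uniformly. The bounded function $F$ is univalent or constant.

\subsection{Convergence on the tree}

Let $a_k$ be the base points of the given loops around an end $x$. If $F$ is univalent, Koebe's theorem gives
$$\lim_{n\to\infty}\delta_n(a_k)\le C\dist\bigl(F(a_k),\partial F(X)\bigr)\longrightarrow0\qquad(k\to\infty).$$
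If $F$ is constant, the left side is zero. By Lemma \ref{trap}, for each $\varepsilon>0$ there is a vertex $y$ on the ray to $x$ with $\diam F_n(T_n(y))<\varepsilon$ for large $n$. By compactness, finitely many disjoint trees $T(y)$ of this kind contain all ends, and only finitely many edges lie outside them.

It follows that $F|_T$ extends continuously to the space of ends $\partial T$, and that $\sup_{T_n}|F_n-F|\to0$. Since $\T_n$ has logarithmic capacity $1$, the function $F$ is not constant. Put $\Lambda=F(\partial T)$.

On the half-plane of a face, $F$ is bounded and has limits at $\pm\infty$ along $\mathbb R$. By Lindel\"of's theorem these limits agree, and $F$ tends to their common value at infinity in the whole half-plane. All but finitely many faces have their boundary in one of the trees $T(y)$ above. By the maximum principle, their images have diameter at most $\varepsilon$. We conclude that
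\begin{equation}\label{eq:proper}
\dist(F(a),\Lambda)\to0\quad\text{as $a$ leaves every compact subset of $X$},
\end{equation}
and that the diameter of the image of the star of $v$ tends to zero as $g(v)\to\infty$.

\subsection{The Jordan curve}

Rescale the contour of $T_n$ to $\mathbb R/\mathbb Z$. The interval occupied by $T_n(v)$ converges to a closed arc $J(v)$, of length proportional to $\mu(v)$. For an end $x$, let $J(x)$ be the intersection of these arcs along its ray. The sets $J(x)$ cover the circle. Since live vertices have positive mass, $J(x)$ and $J(x')$ meet exactly when there is no end between $x$ and $x'$ in one of the two cyclic directions. For $x\ne x'$, this means that they are the two ends of a face.

Hence the function equal to $F(x)$ on $J(x)$ is well defined. Its graph is closed, so it is continuous. If $t\in J(x)$ is not an endpoint of any $J(v)$, then $\varphi_n(e^{-2\pi it})\to F(x)$. Apply bounded convergence to the Poisson integral representing $\varphi_n(z)-z$. We find that $\varphi$ is continuous up to the circle, with
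\begin{equation}\label{eq:weld}
\varphi(e^{-2\pi it})=F(x),\qquad t\in J(x).
\end{equation}
A univalent function is not constant on a boundary arc, so each $J(x)$ is a point. Also, $\Lambda=\partial\varphi(\D_e)$.

For fixed $a\in X$, the $\varphi_n$-preimages of $F_n(a)$ tend to the unit circle. By Hurwitz's theorem, $F(X)$ misses $\varphi(\D_e)$. Being open, it misses $\Lambda$ too.

Suppose that $\varphi$ identifies two points of the circle. A crosscut between them maps to a Jordan curve disjoint from $F(X)$, and the two sides of the crosscut map to different sides of this curve. Since $\varphi$ is not constant on an arc, both sides contain points of $\Lambda$, hence points of $F(X)$. This contradicts the connectedness of $X$.

Thus $\Lambda$ is a Jordan curve, and its interior $\Omega$ contains $F(X)$. By \eqref{eq:proper}, $F(X)=\Omega$. We have proved (i) along the subsequence. Statement (ii) follows from $p_n\circ F_n=\beta$, and \eqref{eq:weld} gives the harmonic measures in (iii).

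\subsection{Removability and uniqueness}

Let $G$ be a homeomorphism of the sphere which is conformal off $\Lambda$ and fixes $\infty$. We claim that if an $M$-loop with base point $a$ encloses $x$, then
\begin{equation}\label{eq:limitloop}
|G(F(x))-G(F(a))|\le C(M)\dist\bigl(G(F(a)),G(\Lambda)\bigr).
\end{equation}

We repeat the proof of Lemma \ref{trap} with new charts. Map the stars and the faces of $X$ by $G\circ F$, giving a face the nodes $2^k(j+i)$, $k\ge0$, $j\in\mathbb Z$. Use $G(\varphi(e^{-2\pi i\zeta}))$ as the exterior chart, with nodes at all heights $2^k\le1$. The path of a link now follows its ray $x'$ forever, and returns along the vertical line over $J(x')$. Its energy is at most $C(M)$ by Fatou's lemma in \eqref{eq:link}. Along both halves, the nodes tend to $G(F(x'))$ and their sizes tend to zero. So $\rho$ has the same limit along both halves, and the proof of Lemma \ref{short} still applies.

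We obtain a closed curve whose distance from $G(F(a))$ is everywhere at most $C(M)$ times the size of $a$. Either it passes through $G(F(x))$, or it crosses the external ray over $J(x)$ algebraically once. In both cases, Koebe's theorem gives \eqref{eq:limitloop}.

For a Whitney square $S$ of $\Omega$, let $s_S$ be the set of $z\in\Lambda$ with
$$\dist(z,S)\le C'\diam S,\qquad\dist(G(z),G(S))\le C'\diam G(S).$$
Apply \eqref{eq:limitloop} to $G$ and to the identity. For $C'=C'(M)$ large, every point of $\Lambda$ lies in infinitely many of these sets. By Koebe's distortion theorem, the sum in Lemma \ref{shadows} is bounded by a multiple of the total area of $\Omega$ and $G(\Omega)$. Hence $\Lambda$ is conformally removable.

Finally, let $(\tilde F,\tilde\varphi)$ be another subsequential limit. By \eqref{eq:weld} and Carath\'eodory's theorem, $\tilde F\circ F^{-1}$ and $\tilde\varphi\circ\varphi^{-1}$ form a homeomorphism of the sphere which is conformal off $\Lambda$. It is affine and has the form $z+O(1/z)$, so it is the identity. The whole sequence therefore converges, and Theorem \ref{criterion} is proved. \qed

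\section{Loops in Galton--Watson trees}

We now construct loops in the random tree. We use repeatedly that the size of a Galton--Watson tree conditioned to be finite has an exponential tail. Indeed, this is a subcritical tree whose offspring law has an exponential tail.

\subsection{Most live blocks are linked}

Call $b$ {\em $M$-sound} if it is $M$-linked and $Y(b)\ge1/M$.

\begin{lemma}\label{sound}
As $M\to\infty$, $\ \sup_b\PP(b\text{ is live and not $M$-sound})\to0$.
\end{lemma}

\begin{proof}
Shift generations so that $\ell(b)=0$ and $g(b)=r:=r(|b|)$. Call a vertex $y$ {\em stout} if $Z_k(y)\ge\varepsilon c_{k-g(y)}$ for all $k\ge g(y)$. Fix $\varepsilon>0$ so that this has positive probability. A stout vertex strictly between two rays gives
\begin{equation}\label{eq:stout}
1+d_n(x,x')\ge c\,m^{-g(y)}c_n\quad\text{for all }n\ge g(b).
\end{equation}
For $n<g(y)$, this holds simply because $c_n\le c_0m^n$. Also, $\#T_n(b)\le CY(b)c_n$ for large $n$ if $b$ is live.

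For a live vertex $v$, let $\nu_v$ be the law of the ray that always moves to a uniformly chosen live child. For two independent such rays, let $\tau$ be the number of steps until they have separated and each has subsequently visited a vertex with a stout right sibling. Put
$$\mathcal E(v)=\sum_{y\in T(v)}\nu_v(y)^2\deg y+\iint\tau\,d\nu_v\,d\nu_v.$$
When we average over the tree as well, the steps of a ray, including the trees of the siblings, are independent and identically distributed. So the separation time and $\tau$ have exponential tails. Since $m<\infty$, $\mathcal E(v)$ has finite mean given that $v$ is live. By \eqref{eq:stout}, taking $\nu=\nu_v$ shows that a live block is almost surely $M$-sound for some $M$. This handles any finite set of sizes.

For large blocks, choose $K$ so that a vertex is live and has $\mathcal E\le K$ with probability at least $\varsigma/2$. With probability tending to one as $|b|\to\infty$, at least $\varsigma|b|/4$ vertices of $b$ have this property. Let $\nu$ be the average of their measures $\nu_v$. The first two terms of \eqref{eq:link} are then bounded.

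For positions $i,i'$ in $b$, let $t_{ii'}$ be the least integer $t\in[0,r)$ for which the vertices strictly between them have total mass at least $cm^{-t}$, where $c$ is from Lemma \ref{growth}(c). Set $t_{ii'}=r$ if there is none. For large $n$, the average of the last logarithm in \eqref{eq:link} over rays through these two positions is at most
$$C(K)+\log Y(b)+t_{ii'}\log m.$$
When $t_{ii'}=r$, this follows from \eqref{eq:stout}.

For $i\ne i'$, the vertices between them contain $\lfloor(|i-i'|-1)/c_{r-t}\rfloor$ disjoint blocks of level $t$. Each has mass at least $cm^{-t}$ with probability at least $c$, independently. Since $c_{r-t}\le Cm_0^{-t}|b|$, we get
$$\EE\,t_{ii'}\le C+C\log\frac{|b|}{1+|i-i'|},$$
which also holds for $i=i'$. The average of the right side over all pairs is bounded. Markov's inequality and the tightness of $Y(b)$ now control the last term of \eqref{eq:link}. The case $i=1$, $i'=|b|$ gives the lower bound on $Y(b)$.
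\end{proof}

\subsection{Cusps and rings}

Let $T(y)$ and $T(y')$ be independent trees conditioned to be infinite. Suppose that the rightmost ray $(y_k)$ of $T(y)$ and the leftmost ray $(y_k')$ of $T(y')$, indexed by generation, lead to the two ends of one face. Let $\Delta$ be the distance from $y$ to $y'$ along that face.

\begin{lemma}\label{cusp}
There is $M_1$ with the following property. Let $t\ge\Delta$, and let $I\subset[0,t]$ be an interval of at least $t/40$ integers, all larger than $g(y),g(y')\ge0$. With probability at least $1-Ce^{-ct}$, there is an $M_1$-loop of type {\rm(L3)} with at least $ct$ bridges. Each bridge consists of the left neighbour of $y_k$ and the right neighbour of $y_k'$ for some $k\in I$, and these two siblings have mass at least $m^{-k}/M_1$.
\end{lemma}

\begin{proof}
The steps of each ray, including the trees of the siblings, are independent and identically distributed. Fix $M$ so that with positive probability the two neighbours at step $k$ exist and are $M$-sound, and their parents have degree at most $M$. Outside an event of probability $Ce^{-ct}$, this occurs for a definite fraction of the $k\in I$.

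The law of $m^k\mu(y_k)$ does not depend on $k$. So $\mu(y_k)\to0$, and $\mu(y_k)$ is the total mass of the siblings of $y_{k+1},y_{k+2},\dots$. The same is true for $y_k'$. By Lemmas \ref{growth}(b) and \ref{spoil}, outside another such event, the bridge has total mass at most $Cm^{-k}$ for half of the selected $k$.

Each step adds to the face one side of an edge and the contours of some finite trees. This length has an exponential tail. So the segment containing the parents has length at most $Ct$, with probability $1-Ce^{-ct}$.
\end{proof}

There are countably many possible pairs $y,y'$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:cusps}
\text{every cusp end is enclosed by $M_1$-loops of type (L3) with $s\to\infty$.}
\end{equation}

A {\em cut} is a gap between two consecutive siblings, or at either end of a block. Fix a cut in generation $i$ and one of its two sides. For $l<i$, the {\em disc of order $l$} is the block of the first $\lfloor c_{i-l}\rfloor$ vertices on that side, provided that they exist. The {\em ring of order $l$} is obtained by removing the first $\lfloor c_{i-l-1}\rfloor$ of them. It has level $l+O(1)$.

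\begin{lemma}\label{rings}
Given $\eta>0$, there are $\eta',M_2,C,c>0$ with the following property. Let $I\subset\mathbb Z$ be an interval. For each $l$ in a set $I'\subset I$ with $|I'|\ge\eta|I|$, prescribe at most four discs of order $l$. Assume that discs with different cuts or sides have disjoint forests. Then with probability at least $1-Ce^{-c|I|}$, there are $\eta'|I|$ values $l\in I'$ for which all prescribed discs of order $l$ have mass at most $M_2m^{-l}$, and their rings are $M_2$-linked with mass at least $m^{-l}/M_2$.
\end{lemma}

\begin{proof}
The rings have independent forests. By Lemma \ref{sound}, each satisfies its condition with probability at least $\varsigma/2$. So the conditions on the rings hold for a definite fraction of $I'$, with exponentially high probability.

The discs with a given cut and side are nested. Split them into the smallest disc and the differences of consecutive discs. Assign to each piece the order $l$ of the smallest disc containing it; its level is at least $l$. The pieces are independent, and at most four have any given order. Apply Lemma \ref{spoil} to their masses.
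\end{proof}

\subsection{Forks and their shadows}

A {\em fork} is a block whose two halves are both live. Almost surely, the block tree of every live block contains a fork. For a fork $u$, let $u\sL$ and $u\sR$ be the first forks in the block trees of its left and right halves. The ends of $T(u)$ are thus coded by infinite words in $\sL,\sR$. The eventually constant words are the cusp ends. In analogy with \cite{ILRS}, the {\em shadow} $S(u)$ is the set of ends of $T(u\sL\sR)\cup T(u\sR\sL)$.

A loop is {\em inside $u$} if its bridges run within $T(u)$, its fans use only edges of $T(u)$ and edges from $u$ to its parent, and its segment, if any, lies in $T(u)$. This depends only on the forest $T(u)$. If both ends of a face lie in $T(u)$ and are consecutive there, the loops in \eqref{eq:cusps} can be taken inside $u$. This applies to every cusp end in $S(u)$.

Fix an integer $D$ with $m^D\ge4$. A block $b$ in the block tree of $u$ is {\em light} if $h(b)\ge h(u)+D$, and {\em heavy} otherwise. By Lemma \ref{growth}(d), only finitely many blocks are heavy. Let $b$ run over the first light forks on the paths in the block tree that start at $u\sL\sR$ or $u\sR\sL$. Define
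$$\mathcal L(u)=\bigcup_b\{b\sL^i,\ b\sR^i:i\ge0\},$$
and put $\mathcal L(u)=\emptyset$ if $u$ is not a fork. All members of $\mathcal L(u)$ are light, and
\begin{equation}\label{eq:cover}
\text{every non-cusp end in $S(u)$ lies in $S(u')$ for some $u'\in\mathcal L(u)$.}
\end{equation}

Fix $M$. We say that $u'$ {\em tolerates} $\lambda$ if, whenever $T(u')$ is replaced by a forest of mass at most $\lambda$, all of its ends are enclosed by an $M$-loop inside $u$. For $u'\in\mathcal L(u)$, put $t(u')=\ell(u')-h(u)$. Call $u'$ {\em exposed} if it does not tolerate $m^{-h(u)-t(u')/2}$. Let $N_t$ count the $u'\in\mathcal L(u)$ with $t(u')=t$, and let $N_t'$ count the exposed ones among them.

\begin{lemma}\label{key}
There are $M_0,C,c$ such that for all $M\ge M_0$, all blocks $u$ and all $j,t\ge0$,
$$\EE[N_t;R(u)=j]\le C(1+t)^2e^{-cj},\qquad\EE[N_t';R(u)=j]\le Ce^{-c(t+j)}.$$
\end{lemma}

\subsection{Proof of Lemma \ref{key}}

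Shift generations so that $\ell(u)=j$. Then $g:=g(u)\ge0$, and $h(u)=0$ on the event in question. The second bound follows from the first if $t\le C_1(1+j)$. So when proving it we assume $t>C_1(1+j)$, with $C_1$ large.

\paragraph*{Candidates.}
The two {\em extreme paths} of a live block are the paths in its block tree that always take the leftmost, or always the rightmost, live successor. Let $u'=b\sL^i$ or $b\sR^i$ belong to $\mathcal L(u)$, and suppose for now that $b\notin\{u\sL\sR,u\sR\sL\}$.

The fork preceding $b$ is heavy. Let $b'$ be the first light block on the way from that fork to $b$. Then $b'$ has the same ends as $b$, so $u'$ lies on an extreme path of $b'$. The predecessor of $b'$ is heavy. Either it has level less than $D$, or the block tree of its other half contains a family of level less than $D$. In the first case, if the predecessor is a single vertex, we use it in place of $b'$. Hence there is a block $f$ of level less than $D$, equal to $u$ or to a family, such that either
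\begin{itemize}
\item $b'$ is obtained from $f$ by at most $C$ halvings, or
\item $b'$ is a half that branches off the path from $u$ to $f$ in the block tree.
\end{itemize}
Call all blocks of these two kinds the {\em candidates} of $f$. We sum over the families $f$. The cases $f=u$ and $b\in\{u\sL\sR,u\sR\sL\}$ are treated at the end.

\paragraph*{The spine.}
Let $f$ have generation $n+1$, and let $v_g,\dots,v_n$ be its ancestors in $T(u)$. Write $f_g=u$ and $f_{n+1}=f$, and let $f_i$ be the family containing $v_i$ for $g<i\le n$. On $\{R=j\}$ all these blocks have nonnegative level. The expected number of families $f$ with this property and with $\ell(f)<D$ is at most
\begin{equation}\label{eq:palm}
\sum_{n\ge g}|u|\,m_{g+1}\cdots m_n\,\PP\bigl(r(\xi)>n+1-D\bigr)\le Cm_0^{-j}.
\end{equation}
Here we used \eqref{eq:series2} and $|u|\,m_{g+1}\cdots m_n\le m_0^{-j}c_{n+1}$.

Given $n$ and $|f|$, the forest with such a marked family has the following law $\hat\PP$. The sizes $|f_i|$, $g<i\le n$, are independent, with
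$$\hat\PP(|f_i|=d)=d\,\PP(\xi=d)/m_i,\qquad d\le c_i.$$
Each $v_i$ is uniform in $f_i$. The other members of $f_g,\dots,f_{n+1}$, called {\em frontier vertices}, carry independent Galton--Watson trees. Candidates consist of frontier vertices. All estimates below are uniform in $n$ and $|f|$. Note that for every $l$,
\begin{equation}\label{eq:intensity}
\sum_{g<i\le n}\hat\PP(\ell(f_i)=l)\le m/m_0.
\end{equation}

\paragraph*{Counting.}
A generation $i$ contains at most $C$ candidates of each level, and none of level less than $\ell(f_i)$. By \eqref{eq:intensity} and independence, the number of candidates of level at most $t$ has $L^2(\hat\PP)$ norm at most $C(1+t)^2$.

Consider an extreme path of a candidate of generation $k$. It contains at most $C$ blocks of level $t$ in each generation. A generation $k'>k$ contributes only if the size $d$ of the family on the path satisfies $0\le k'-t\le r(d)$. These sizes are independent, with probabilities at most $\PP(\xi=d)/\varsigma$. So, given the spine, the number of blocks of level $t$ on the path has bounded second moment. If the candidate has level $t+s>t$, this moment is at most $Cm_0^{-s}$.

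Consequently, the number of blocks of level $t$ on the extreme paths of all candidates has $L^2(\hat\PP)$ norm at most $C(1+t)^2$. The candidates of level greater than $2t$ contribute at most $Ce^{-ct}$ to this norm. Together with \eqref{eq:palm}, this gives the first bound. By Cauchy--Schwarz, the second bound reduces to the following claim.

\medskip\noindent
{\em Claim. With $\hat\PP$-probability at least $1-Ce^{-ct}$, the following holds for every candidate of level at most $2t$. If one of its extreme paths leads to an end in $S(u)$, then all blocks of level $t$ on that path tolerate $m^{-t/2}$.}
\medskip

We shall discard events of probability $Ce^{-ct}$. Some depend on a choice of interval in $[0,t]$. Others depend on a candidate, and are estimated conditionally on data that determine the candidate. There are $O(t^2)$ intervals and, on average, $O(t^2)$ candidates, so all these events can be discarded at once.

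\paragraph*{Three ranges of levels.}
By symmetry, consider the leftmost path of a candidate in $f_k$, and the cut at the left end of the candidate. Let $y'$ be its first live vertex. Let $y$ be the preceding live frontier vertex in the planar order. It exists because the leftmost end of $T(u)$ is not in $S(u)$. Let $\Delta$ be the distance from $y$ to $y'$ along the contour.

Given $|f_k|$ and the position of $v_k$, the variable $\Delta$ has an exponential tail. To see this, explore the contour in both directions from the cut. Each frontier vertex met is independently live with probability $\varsigma$, and otherwise carries a finite tree whose size has an exponential tail. Moreover, each generation $i\in(g,n]$ other than $k$ independently has a frontier vertex on a prescribed side with probability at least $c$. So $s$ steps along the spine meet $cs$ frontier vertices, with probability $1-Ce^{-cs}$. We may therefore assume that $\Delta\le t/100$.

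The {\em obstacles} in $f_k$ are its two ends and, if $k\le n$, the vertex $v_k$. Fix an obstacle nearest to the cut, and let $\sigma$ be the number of vertices between them. Put $l^*=k-r(\sigma)\le k$. There is an interval $I\subset[t/4,t/2]$ of at least $t/40$ integers whose distance from both $l^*$ and $k$ is at least $t/40$.

It suffices to find a loop with bounded constant that encloses the blocks of level $t$ on our path, does not use their forests, and whose own blocks have mass at least $cm^{-t/2}$. Replacing one of those forests by a forest of mass at most $m^{-t/2}$ then changes the constant by a bounded amount.

\medskip
{\em Case 1: $I$ lies above $k$.} We have $g(y')=k$ and $g(y)\le k+\Delta$. Given the spine and the exploration, $T(y)$ and $T(y')$ are independent trees conditioned to be infinite. Lemma \ref{cusp} provides the loop, since blocks of level $t$ have generation at least $t>\max I$.

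\medskip
In the other two cases, $I$ lies below $k$. A block of level $t$ on our path either descends from $y'$, or contains $y'$ and has size at most $c_{k-t}$. Its forest thus lies in the trees of the first $\Delta+1+c_{k-t}$ vertices of the candidate, where $c_{k-t}$ is read as $0$ if $k<t$. Call these the {\em target vertices}. For $l\in I$ and large $t$,
\begin{equation}\label{eq:target}
\Delta+1+c_{k-t}\le c_{k-l-1}/2.
\end{equation}

{\em Case 2: $I$ lies between $l^*$ and $k$.} For $l\in I$ we have $c_{k-l}<\sigma$. So the discs of order $l$ on both sides of the cut consist of frontier vertices. By Lemma \ref{rings}, for some $l\in I$ their two rings form a loop of type (L1) with the required masses. It encloses the target vertices by \eqref{eq:target}.

\medskip
{\em Case 3: $I$ lies below $l^*$.} Now $\sigma\le c_{k-l^*}\le c_{k-l-1}/2$ for $l\in I$. So the target vertices are among the $c_{k-l-1}$ vertices next to the chosen obstacle.

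If $k=g$, we may assume that this obstacle is $v_g$. Indeed, in that case $r(|u|)=g-j\ge t/8$. With probability $1-Ce^{-ct}$, all four quarters of $u$ are live, and then $y'$ lies in one of the middle quarters. Since $c_{g-l-1}$ is much smaller than $|u|$, the obstacle is not an end of $u$.

For $g\le i\le n$, let $s_i$ be the smaller of the numbers of members of $f_i$ on the two sides of $v_i$. Let $s_{n+1}=\lfloor|f|/2\rfloor$, and put $e_i=i-r(s_i)$. Then $e_{n+1}\le C$. Since $v_i$ is uniform,
\begin{equation}\label{eq:asym}
\hat\PP\bigl(e_i-\ell(f_i)\ge a\bigm||f_i|\bigr)\le Cm_0^{-a},\qquad g\le i\le n.
\end{equation}
In particular, we may assume that $e_g<t/4$.

Say that generation $i$ is {\em tall} at $l$ if $e_i<l<i$, so that $c_{i-l}<s_i$. A tall generation $i>g$ has an {\em outer gate}, formed by the rings of order $l$ at the two ends of $f_i$. Its chain of fans passes across the edge from $v_{i-1}$ to its parent. A tall generation $i\le n$ has an {\em inner gate}, formed by the rings of order $l$ on the two sides of $v_i$. Both gates have bounded constants.

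For $l\in I$, generation $n+1$ is tall. Generation $g$ is tall if $l<g$. If $l\ge g$, we look for a substitute. Say that there is an {\em initial gate} at $l$ if $|f_{l+1}|,|f_{l+2}|\le c_0$, and the left neighbour of $v_{l+1}$ and the right neighbour of $v_{l+2}$ exist and are $M'$-sound. These two vertices form a gate with bounded constant. For a fixed large $M'$, this has probability at least $c$, independently for even $l$. So we may assume that the set $I'$ of $l\in I$ which are less than $g$ or have an initial gate satisfies $|I'|\ge\eta|I|$, for a constant $\eta>0$.

Say that generation $i$ {\em precedes} the cut if $i<k$, or if $i=k$ and the obstacle is $v_k$. Otherwise it {\em follows} the cut. For $l\in I'$, choose two gates:
\begin{itemize}
\item $(b_2,b_3)$ is the outer gate of the first tall generation following the cut;
\item $(b_1,b_4)$ is the inner gate of the last tall generation preceding the cut, or the initial gate if there is no such generation.
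\end{itemize}
The blocks $b_1,b_2,b_3,b_4$ occur from left to right. The target vertices lie strictly between $b_1$ and $b_2$ or strictly between $b_3$ and $b_4$. If $k$ is tall, this is because they lie between the obstacle and its ring. If $k$ is not tall, it is because $k$ lies between the generations of the two gates.

A generation $i$ between the gates, or used by an initial gate, exceeds $l$ and is not tall. Hence $e_i\ge l$. The total mass from $b_1$ to $b_2$ and from $b_3$ to $b_4$ is therefore at most the mass of the discs of the chosen rings, plus
\begin{equation}\label{eq:valley}
\sum_{g<i\le n,\ e_i\ge l}\mu(f_i\setminus\{v_i\}).
\end{equation}

Condition on the spine and on the frontier trees in the families $f_i$ of size at most $c_0$. This determines $I'$ and the discs, but reveals nothing about the forests of the discs. No generation supplies both inner and outer gates, so the discs satisfy the disjointness assumption of Lemma \ref{rings}. That lemma gives $\eta'|I|$ values of $l$ with suitable rings and discs.

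It remains to control \eqref{eq:valley}, which we do without conditioning. Put $U_i=m^{e_i}\mu(f_i\setminus\{v_i\})$. The pairs $(e_i,U_i)$ are independent under $\hat\PP$. By Lemma \ref{growth}(b), \eqref{eq:asym} and \eqref{eq:intensity},
$$\sum_i\hat\EE[U_i^\alpha;e_i=l]\le C\sum_{a\ge0}m^{\alpha a}m_0^{-a}\sum_i\hat\PP(\ell(f_i)=l-a)\le C.$$
By Lemma \ref{spoil}, we may assume that \eqref{eq:valley} is at most $Cm^{-l}$ for all but $\eta'|I|/2$ of the $l\in I$. For one of the remaining suitable values of $l$, the blocks $b_1,\dots,b_4$ form the required loop of type (L2). This proves the claim.

\paragraph*{The remaining paths.}
If $f=u$, there are boundedly many candidates. A relevant cut is not an end of $u$, so $\sigma\ge c|u|$ and $l^*\le j+C$.

If $b\in\{u\sL\sR,u\sR\sL\}$, then $u'$ lies on an extreme path of a half of a fork $\hat u\in\{u,u\sL,u\sR\}$, on the side facing the other half. Given which block $\hat u$ is, its forest is conditioned only on being a fork, an event of probability at least $\varsigma^2$. The number of steps from a live block to its first fork has an exponential tail, and each step raises the level by at most $C$. So we may assume that $\ell(\hat u)\le t/8$. The middle cut of $\hat u$ has $l^*\le\ell(\hat u)+C$.

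In both situations there is no spine, the frontier is $u$ or $\hat u$, and $l^*<t/4$. Only Cases 1 and 2 occur, and their proofs apply unchanged. The number of blocks of level $t$ on these paths has bounded second moment. By Cauchy--Schwarz, they contribute at most $C\PP(R=j)^{1/2}$ to the first expectation in the lemma, and at most $Ce^{-ct}$ to the second. Since $t>j$ in the latter case, the proof is complete. \qed

\section{Convergence}

Call a block $u$ {\em bad} if it is a fork and some end in $S(u)$ is not enclosed by an $M$-loop inside $u$. This event is measurable, since $S(u)$ is compact and each of the countably many possible loops encloses an open set.

\begin{lemma}\label{nobad}
If $M$ is large enough, then almost surely no block is bad.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,\alpha)$ with $m^\theta<e^{c/4}$, where $c$ is the constant in Lemma \ref{key}. We shall choose $p\ge4$, then $K$, and finally $M\ge\max(M_0,M_1)$. Define
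$$W(u)=m^{\theta R(u)}(1+V(u))^p,\qquad q=\sup_u\EE[W(u);u\text{ is bad}].$$
By Lemma \ref{growth}(b), $q<\infty$. We show that $q\le q/2$.

\paragraph*{Moments.}
For $u'\in\mathcal L(u)$, let $w(u')=m^{-\theta t(u')/2}+\one[u'\text{ is exposed}]$, and put
$$\Sigma=\sum_{u'\in\mathcal L(u)}w(u')=\sum_t\bigl(m^{-\theta t/2}N_t+N'_t\bigr).$$
Lemma \ref{key} gives
\begin{equation}\label{eq:mom1}
\EE[m^{\theta R}\Sigma]\le C,
\end{equation}
with $C$ independent of $u,p,M$.

Next, interpolate between the $L^1$ bounds of Lemma \ref{key} and the $L^2$ bound of Lemma \ref{growth}(d). For a sufficiently small $\epsilon>0$, the variable $(m^{-\theta t/2}N_t+N_t')\one[R=j]$ has $L^{1+2\epsilon}$ norm at most $Ce^{-c't-cj/2}$. All moments of $V\one[R=j]$ are bounded uniformly in $j$. H\"older's inequality and summation over $j,t$ yield
\begin{equation}\label{eq:mom2}
\|W\Sigma\|_{1+\epsilon}\le C_p,
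\end{equation}
uniformly in $u$ and $M$.

\paragraph*{A loop around the whole shadow.}
Let $H_K$ be the event that $u$ is a fork, and that either $R(u)>K/2$ or some member of $\mathcal L(u)$ does not tolerate $m^{K-\ell(u)}$. We claim that
\begin{equation}\label{eq:top}
\limsup_{M\to\infty}\ \sup_u\PP(H_K)\le Cm_0^{-K/2}.
\end{equation}
For a fork of fixed size, $(u\sL\sL,u\sR\sR)$ is almost surely a loop of type (L1) with some finite constant. This remains so after adding mass $m^{K-\ell(u)}$ under it. For large $|u|$, all four quarters are live with probability close to one, and we use the two outer quarters. By Lemmas \ref{sound} and \ref{growth}(b), with probability close to one they are $M'$-sound and $Y(u)\le M'$, where $M'$ does not depend on $u$. The resulting loop tolerates the extra mass once $M$ is large in terms of $M'$ and $K$. Together with the tail bound for $R$, this proves \eqref{eq:top}.

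\paragraph*{Resampling.}
Suppose that $u$ is bad. Almost surely, the cusp ends in $S(u)$ are enclosed by loops inside $u$. By \eqref{eq:cover}, an unenclosed end lies in $S(u')$ for some $u'\in\mathcal L(u)$. A loop inside $u'$ is also inside $u$, so $u'$ is bad. Use primes for quantities attached to $u'$, and write $t=t(u')$.

Call a forest on $u'$ {\em plain} if $u'$ is a fork and $R(u')=0$. By \eqref{eq:series} and Lemma \ref{growth}(b), this has probability at least $\varsigma^2/2$. Replace $T(u')$ by any plain forest, and mark quantities in the new configuration with $\circ$. The block $u'$ is a light fork before and after the replacement. So $h(u)$, $R(u)$ and $t$ are unchanged, and $u'\in\mathcal L^\circ(u)$.

Let $d=h(u')-h(u)=t-R'$. Since $d\ge D$,
$$V\le V^\circ+m^{-d}V',\qquad(2m^{-d})^p\le m^{-pd/2}\le2^{-p/2}m^{-\theta d}.$$
It follows that
\begin{equation}\label{eq:weight}
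W(u)\le2^pW^\circ+2^{-p/2}m^{\theta(R-t)}W'.
\end{equation}

If $u'$ tolerates $\lambda$ in the new configuration, then its original mass exceeds $\lambda$, because its original forest has an unenclosed end. Thus $Y'>m^{t/2}$ unless $u'$ is exposed in the new configuration, and $Y'>m^{t+K/2}$ unless $H_K$ occurs there. Since $W'\ge\max(1,Y')^\theta$, we obtain
$$1\le W'\,w^\circ(u')\,\bigl(m^{-\theta K/2}+\one^\circ_{H_K}\bigr).$$
Multiplying the first term of \eqref{eq:weight} by this bound gives $W(u)\le W'\,\Phi^\circ(u')$, where
$$\Phi(u')=\one[u'\in\mathcal L(u)]\;w(u')\Bigl(2^{-p/2}m^{\theta R(u)}+2^pW(u)\bigl(m^{-\theta K/2}+\one_{H_K}\bigr)\Bigr).$$

For each possible block $u'$, choose the replacement independently, with the law of a forest conditioned to be plain. Then $\Phi^\circ(u')$ is independent of the original forest $T(u')$, and $\EE\Phi^\circ(u')\le2\varsigma^{-2}\EE\Phi(u')$. Summing over $u'$ and using \eqref{eq:mom1} and \eqref{eq:mom2},
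\begin{align*}
\EE[W(u);u\text{ is bad}]&\le\sum_{u'}\EE[W(u');u'\text{ is bad}]\;\EE\Phi^\circ(u')\\
&\le q\Bigl(C\,2^{-p/2}+C_p\,m^{-\theta K/2}+C_p\,\PP(H_K)^{\epsilon/(1+\epsilon)}\Bigr).
\end{align*}
Choose $p$ so that the first term in the parentheses is at most $1/4$. By \eqref{eq:top}, we can then choose $K$ and $M$ so that the other two sum to at most $1/4$ for every $u$. Hence $q\le q/2$, and $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We verify the hypothesis of Theorem \ref{criterion}. For a cusp end we use \eqref{eq:cusps}. The base points of those loops have heights tending to infinity in a face.

The word of any other end contains $\sL\sR$ infinitely often. So the end lies in the shadows of forks $u$ of arbitrarily large generation. By Lemma \ref{nobad}, it is enclosed by an $M$-loop inside each of them. The base point of such a loop lies in a half-strip over an edge whose endpoints have generation at least $g(u)-2$. A compact subset of $X$ meets only finitely many half-strips, so these base points leave every compact set.
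\end{proof}

\appendix

\section{Trees with infinite mean}

We prove Theorem \ref{converse}. The argument is a version of Seneta's observation \cite{Sen} that a branching process with infinite mean has no norming constants.

Suppose that (i) holds for $T$, and let $v$ be live. Almost surely $T(v)$ has uncountably many ends, so it has a non-cusp end $x$. The point $F(x)\in\partial\Omega$ has positive distance from $F(T\setminus T(v))$. So for large $n$, a fixed small disk around $F(x)$ meets $\T_n$ only in $F_n(T_n(v))$. Under Hausdorff convergence of continua, harmonic measure from infinity converges weakly. The limit measure charges the disk, and all edges of $\T_n$ have equal harmonic measure. Therefore
\begin{equation}\label{eq:even}
\liminf_{n\to\infty}\ \#T_n(v)/\#T_n>0\qquad\text{for every live }v.
\end{equation}

Finite trees satisfy \eqref{eq:even} vacuously, and the property passes from a tree to the trees of the children of its root. In particular, we may assume that the root has the usual offspring law. By the zero-one law for inherited properties \cite[Section 5.1]{LP}, the probability of \eqref{eq:even} given survival is $0$ or $1$. Suppose that it is $1$.

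Comparing two live children of the root, we see that two independent infinite trees almost surely satisfy $\#T_n\asymp\#T_n'$, with random constants. By Fubini's theorem, there is a deterministic sequence $A_n$ with $\#T_n\asymp A_n$ almost surely on survival. Comparing the root with a live child gives $A_n\asymp A_{n-1}$. Hence $A_n=O(B^n)$ for a deterministic $B$.

Now keep only the first $d$ children of each vertex. Since $m=\infty$, we can choose $d$ so that the new mean $B'$ exceeds both $B$ and $1$. The offspring law is bounded, so with positive probability this subtree grows like $(B')^n$. This is a contradiction, and the theorem follows. \qed

\end{document}
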